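\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bT}{\mathbf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Storage capacity of the parity machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the storage capacity of the parity machine with $K$ hidden units and real weights, up to an additive error which vanishes as $K\to\infty$. For Gaussian patterns, in both the tree and the fully connected architecture, it is $\log_2K+\log_2\log_2K+\log_2e+o(1)$ patterns per weight. Below this load every labelling is realized with high probability, and above it only an exponentially small fraction. This proves the one-step replica symmetry breaking prediction of Barkai, Hansel and Kanter, and shows that the Mitchison--Durbin counting bound for threshold networks is sharp to within $o(1)$ patterns per weight.
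\end{abstract}

\maketitle

\section{Introduction}

A \emph{parity machine} is a network of $K$ linear threshold units, each with $n$ inputs, whose output is the product of the signs computed by the units. Given $p$ patterns, the $\mu$-th of which presents the vector $\xi_{k\mu}\in\R^n$ to unit $k$, the machine \emph{realizes} a labelling $y\in\{\pm1\}^p$ if there are weights $J_1,\ldots,J_K\in\R^n$ with
\[
y_\mu\prod_{k=1}^K\ip{J_k}{\xi_{k\mu}}>0\quad\text{for all }1\le\mu\le p.
\]
In the \emph{tree} architecture the $\xi_{k\mu}$ are independent standard Gaussian vectors. In the \emph{fully connected} architecture $\xi_{1\mu}=\cdots=\xi_{K\mu}$ is a single standard Gaussian vector, independent over $\mu$. The largest load $p/(nK)$ at which a random labelling is likely to be realized is the \emph{storage capacity}.

For a single unit the capacity is $2$, by a classical theorem of Cover~\cite{Cover}. Finding the analogue of this theorem for networks with hidden units is a long-standing problem (see \cite{EV,Vershynin}). Mitchison--Durbin~\cite{MD} applied Cover's count to each hidden unit separately. For any fixed Boolean function of $K$ units, this bounds the number of realized labellings by $(ep/n)^{nK}$, and hence the capacity by the larger root $\bar\alpha$ of
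\begin{equation}\label{e:md}
\alpha=\log_2(e\alpha K).
\end{equation}
Baum--Haussler~\cite{BH} gave the corresponding count for general threshold networks. Barkai--Hansel--Kanter~\cite{BHK} predicted in 1990, by a replica calculation for the tree architecture, that the parity machine attains the leading term $\log_2K$ of this bound.

Rigorous lower bounds have been of two kinds. For generic or well-separated patterns, the constructions of Baum~\cite{Baum} and Vershynin~\cite{Vershynin} store at most a constant number of patterns per weight; Kowalczyk~\cite{Kowalczyk} showed that general position alone guarantees no more than two. For specially constructed patterns, Sakurai~\cite{Sakurai}, Maass~\cite{Maass} and Csik\'os--Mustafa--Kupavskii~\cite{CMK} obtained the logarithmic factor, up to multiplicative constants, in various threshold architectures. For random patterns Stojnic~\cite{Stojnic} improved the upper bound for small majority machines, but we know of no published lower bound on the capacity which grows with $K$.

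In this paper we prove the prediction of \cite{BHK} in both architectures, and identify the next two terms. We also show that below the capacity the machine realizes \emph{all} labellings of the patterns.

\begin{Thm}\label{t:main}
Let
\[
\alpha_\star\equiv\log_2K+\log_2\log_2K+\log_2e,\qquad
\varepsilon\equiv(\log K)^{-1/7}.
\]
There is an absolute constant $K_0$ such that the following hold for all $K\ge K_0$ and $n\ge K^2$, in both the tree and the fully connected architecture.
\begin{enumerate}[(a)]
\item If $p\le(\alpha_\star-\varepsilon)nK$, then with probability at least $1-1/n$ the parity machine realizes all $2^p$ labellings.
\item If $p\ge(\alpha_\star+\varepsilon)nK$, then for any patterns it realizes at most a fraction $2^{-\varepsilon nK/2}$ of the labellings.
\end{enumerate}
\end{Thm}

Since $\bar\alpha=\alpha_\star+O(\log\log K/\log K)$, part (b) is essentially the bound of \cite{MD}, and the content of the theorem is part (a). It follows that no Boolean function of the hidden units stores more than $o(1)$ additional patterns per weight. It also follows that the Vapnik--Chervonenkis (\textsc{vc}) dimension of the parity machine is $(\alpha_\star+o(1))nK$, and that random points attain it. For a single unit, by contrast, the \textsc{vc} dimension and the capacity differ by a factor of two. The theorem extends to ordinary threshold networks with two hidden layers of width $K$ (Cor.~\ref{c:deep}).

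The constant $K_0$ given by the proof is very large, and we have not optimized the exponent $1/7$. Some gap below $\bar\alpha$ is necessary: Propn.~\ref{p:ubd} bounds the capacity by $\bar\alpha-(1/2-o(1))/\log K$. The true order of this gap remains open, as does the capacity at any fixed $K\ge2$.

\subsection{Replica symmetry breaking and internal representations}

Following Gardner~\cite{Gardner}, physicists locate the capacity by computing the volume of the set of weights which realize a random labelling. For the parity machine the replica symmetric calculation gives a capacity of order $K^2$, in violation of \eqref{e:md}. The value $\log_2K$ appears only after one step of replica symmetry breaking~\cite{BHK}. Monasson--Zecchina~\cite{MZ} recovered it, again non-rigorously, by counting \emph{internal representations}: tuples of cells, one from the hyperplane arrangement of each unit, whose sign vectors multiply to $y$.

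We apply the second moment method to a count of this kind. Two obstacles arise. First, internal representations come in clusters: if one pattern supports a facet in the cells of two different units, then both facets can be crossed without changing the output. Secondly, in the fully connected machine all units share one arrangement, so their cells are dependent.

Our first step removes the dependence. We give each unit one private input coordinate, with weight fixed at $1$. This costs a negligible number of weights, and the units become independent affine arrangements once the shared coordinates are fixed. We index cells by their lowest vertices, a classical device (see \cite[\S6.1]{Matousek}) which loses essentially no entropy. The vertices have explicit Gaussian densities.

We then divide pairs of representations into near-independent, intermediate and near-identical regimes, and treat the last by an \emph{a priori} rigidity estimate. This is the scheme used for independent sets by Ding--Sly--Sun~\cite[\S4]{DSS}. Here rigidity comes from the fact that most patterns lie near the decision boundary of at most one unit, so that the label determines the sign of that unit. Clusters therefore have entropy $o(1)$ per weight, which accounts for the additive precision of Thm.~\ref{t:main}.

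The second moment gives a probability of success which is exponentially small, but with a very small rate. As in Frieze's argument~\cite{Frieze}, concentration then shows that most labellings are realized up to a few errors. Finally, $O(K/\log^2K)$ reserved units correct the errors, and two more units pass from half of the labellings to all of them.

\subsection{Notation}

Logarithms are natural unless marked, $\ell\equiv\log K$, and $H$ is the binary entropy function in nats. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$. The letters $c,C$ denote positive absolute constants which may change from line to line, and $K$ is always assumed to exceed a large absolute constant. Sign vectors are multiplied coordinatewise, and $\cA\cdot\cB$ is the set of products of an element of $\cA$ with an element of $\cB$. For a function $f$ on $[p]\equiv\{1,\ldots,p\}$ we write $\operatorname{avg}_\mu f(\mu)\equiv p^{-1}\sum_\mu f(\mu)$. A \emph{cell} of a family of affine functions is a non-empty set on which each has a prescribed non-zero sign; we identify cells with their sign vectors.

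\section{Cells and the affine model}\label{s:cells}

\subsection{Upper bound}

The following refinement of the Mitchison--Durbin bound counts one extremal representation of each labelling.

\begin{ppn}\label{p:ubd}
Let $n\ge2$ and $p=\alpha nK$ with $\alpha\ge2$. For any patterns, the number of labellings realized by the parity machine is at most
\[
2^K\exp\{nK[\log K+\alpha H(1/\alpha)]\}
\le2^K\exp\{nK[\log(e\alpha K)-1/(2\alpha)]\}.
\]
\end{ppn}

\begin{proof}
A realized labelling remains realized under small perturbations, so we may assume the vectors $\xi_{k\mu}=(x_{k\mu},z_{k\mu})\in\R^{n-1}\times\R$ are generic. We may also take $J_k=(w_k,s_k)$ with $s_k=\pm1$. Fix the $s_k$, at the cost of a factor $2^K$.

Consider one unit, and a cell $\sigma$ of the functions $w\mapsto\ip{x_\mu}{w}+sz_\mu$. Let $w(\sigma)$ be the point of its closure nearest the origin, and $T(\sigma)$ the set of indices whose functions vanish there. By genericity $|T(\sigma)|\le n-1$, and the corresponding $x_\mu$ are linearly independent. The optimality condition is
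\begin{equation}\label{e:kkt}
w(\sigma)=\sum_{\mu\in T(\sigma)}\gamma_\mu x_\mu
\quad\text{with }\sigma_\mu\gamma_\mu\ge0.
\end{equation}
Thus $w(\sigma)$ is the point nearest the origin in the flat defined by $T(\sigma)$, and by genericity no $\gamma_\mu$ vanishes. Hence $T(\sigma)$ determines $\sigma$.

For a realized labelling $y$, choose cells $\sigma_1,\ldots,\sigma_K$ with product $y$ which minimize $\sum_k\|w(\sigma_k)\|^2$. Suppose $\mu\in T(\sigma_k)\cap T(\sigma_j)$ with $k\ne j$. Reversing the $\mu$-th sign of $\sigma_k$ gives, by linear independence, another cell whose closure contains $w(\sigma_k)$. Condition \eqref{e:kkt} now fails at that point, so the new cell is strictly nearer the origin. Doing the same for $\sigma_j$ restores the product, contradicting minimality.

The sets $T(\sigma_k)$ are therefore disjoint, and they determine $y$. The number of choices for them is at most $\sum_{i\le nK}\binom piK^i\le K^{nK}e^{pH(1/\alpha)}$. Lastly, $\alpha H(1/\alpha)=\log(e\alpha)-\sum_{i\ge1}\alpha^{-i}/[i(i+1)]$.
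\end{proof}

\subsection{The affine model}

\begin{dfn}\label{d:affine}
The \emph{affine model} with parameters $(K,m,p)$ consists of $p\times m$ standard Gaussian matrices $X=(X_1,\ldots,X_K)$, which are either independent or all equal, together with standard Gaussian vectors $z_1,\ldots,z_K\in\R^p$, independent of each other and of $X$. Write $x_{k\mu}$ for the rows of $X_k$. The cells of unit $k$ are those of the \emph{fields}
\[
h_{k\mu}(w)\equiv\ip{x_{k\mu}}{w}+z_{k\mu},\qquad w\in\R^m.
\]
Let $\cY\subseteq\{\pm1\}^p$ be the set of products of one cell from each unit.
\end{dfn}

In the affine model we write $N\equiv Km$, $\alpha\equiv p/N$ and $\lambda\equiv p/m=\alpha K$. We always assume
\begin{equation}\label{e:regime}
m\ge K,\qquad\alpha\ge\ell,\qquad
\log(e\alpha K)-\alpha\log2\ge\tfrac14\ell^{-1/7}.
\end{equation}
In particular $\alpha\le2\ell$.

\begin{thm}\label{t:affine}
Assume \eqref{e:regime}, and let $y$ be an independent uniformly random labelling. Then $\P(y\in\cY)\ge\exp\{-Cp\ell^{-8}\}$.
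\end{thm}

The proof occupies \S\ref{s:first} and \S\ref{s:second}.

\begin{cor}\label{c:near}
Assume \eqref{e:regime}. With probability at least $1-2\exp\{-2p\ell^{-8}\}$, at least half of all labellings lie within Hamming distance $Cp\ell^{-4}$ of $\cY$.
\end{cor}

\begin{proof}
Almost surely, the distance from $y$ to $\cY$ equals
\[
D\equiv\min_{w_1,\ldots,w_K}\Big|\Big\{\mu:y_\mu\prod_kh_{k\mu}(w_k)\le0\Big\}\Big|.
\]
The data attached to different $\mu$ are independent, and changing those of one $\mu$ changes $D$ by at most one. By the bounded differences inequality~\cite{McDiarmid}, each of $\P(\pm(D-\E D)\ge t)$ is at most $e^{-2t^2/p}$. Taking $t=\E D$ and comparing with Thm.~\ref{t:affine} gives $\E D\le Cp\ell^{-4}$. Now take $t=p\ell^{-4}$, and apply Markov's inequality to the fraction of labellings with $D>\E D+t$.
\end{proof}

The next proposition describes what the reserved units can do. It is proved in \S\ref{s:correct}.

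\begin{ppn}\label{p:correct}
Let $n\ge40$ and $j\ge10$, and let $\cA\subseteq\{\pm1\}^p$ be a fixed set.
\begin{enumerate}[(a)]
\item Almost surely, the fully connected machine with $2j$ units realizes every labelling with at most $j(n-1)$ negative entries.
\item Let $\cB$ be the set of labellings realized by the tree machine with $2j$ units. If $p\le4^jn/500$ and $|\cA|\ge2^{p-nj/5}$, then $|\cA\cdot\cB|\ge2^{p-1}$ with probability at least $1-1/(4n)$.
\item Let $\cB,\cB'$ be independent samples, each of $r\ge2\sqrt p$ independent uniform labellings. If $|\cA|\ge2^{p-1}$, then $\cA\cdot\cB\cdot\cB'=\{\pm1\}^p$ with probability at least $1-2^{-r/2}-2^{-p}$.
\end{enumerate}
\end{ppn}

\begin{proof}[Proof of Thm.~\ref{t:main}]
\emph{Upper bound.}
The function $\log_2(e\alpha K)-\alpha$ is decreasing for $\alpha\ge2$, and at $\alpha=\alpha_\star+\varepsilon$ it equals $-\varepsilon+O(\ell^{-1}\log\ell)$. Part (b) follows from Propn.~\ref{p:ubd}.

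\smallskip\noindent\emph{Lower bound.}
By monotonicity we may take $p=\lfloor(\alpha_\star-\varepsilon)nK\rfloor$. Put
\[
j\equiv\lceil K/\ell^2\rceil,\qquad r\equiv\lceil2\sqrt p\,\rceil,\qquad
K'\equiv K-2j-2,\qquad m\equiv n-K-2r.
\]
Since $n\ge K^2$, both $K'/K$ and $m/n$ are $1-O(\ell^{-2})$. Hence $p/(K'm)=\alpha_\star-\varepsilon+O(1/\ell)$, and $(K',m,p)$ satisfies \eqref{e:regime}.

For $k\le K'$, let $J_k$ be arbitrary in its first $m$ coordinates, equal to $1$ in coordinate $m+k$, and zero elsewhere. In either architecture these units form an affine model with parameters $(K',m,p)$. Suppose its set $\cY$ satisfies the conclusion of Cor.~\ref{c:near}. We use the next $2j$ units to enlarge $\cY$ to a set $\cY'$ of at least $2^{p-1}$ realized labellings.

In the fully connected case, $j(n-1)\ge p/(3\ell^3)$ exceeds $Cp\ell^{-4}$. By Propn.~\ref{p:correct}(a) we may take for $\cY'$ the Hamming neighborhood of $\cY$ in Cor.~\ref{c:near}. In the tree case, the volume bound for Hamming balls gives
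\[
|\cY|\ge2^{p-1}\exp\{-pH(C\ell^{-4})\}
\ge2^p\exp\{-CnK\ell^{-3}\log\ell\}\ge2^{p-nj/5}.
\]
Propn.~\ref{p:correct}(b) then supplies $\cY'$, except with probability $1/(4n)$.

In both cases $\cY'$ is independent of the last $2r$ coordinates of the patterns. Assign $r$ of these coordinates to each of the two remaining units. By putting all its weight on one coordinate, each of these units can output any of $r$ independent uniform sign vectors. Propn.~\ref{p:correct}(c) now shows that all labellings are realized. As $p\ge nK$, the failure probabilities sum to less than $1/n$.
\end{proof}

\begin{cor}\label{c:deep}
Thm.~\ref{t:main} also holds for the fully connected layered network of threshold units with $n$ inputs, two hidden layers of width $K$ and one output, with all weights and biases adjustable.
\end{cor}

\begin{proof}
If $i$ of the first-layer units are negative, then $\sum_{t=1}^K(-1)^{t+1}\mathbf1\{i\ge t\}$ is the parity of $i$. The network thus contains the parity machine, which gives (a). For (b) it suffices to take $p=\lceil(\alpha_\star+\varepsilon)nK\rceil$, since adding patterns cannot increase the realized fraction. Given its inputs, a threshold unit with $t\le p$ parameters has at most $(ep/t)^t$ outputs on $p$ patterns (see~\cite{BH}). The network therefore realizes at most
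\[
(ep/n)^{(n+1)K}p^{(K+1)^2}=(ep/n)^{nK}e^{O(n\ell)}
\]
labellings, and we conclude as before.
\end{proof}

\subsection{Bases}

From now until the end of \S\ref{s:second} we work in the affine model. We drop the index $k$ when discussing a single unit.

A \emph{basis} is a set $T\subseteq[p]$ of size $m$. Almost surely the following hold for every basis. The rows $(x_\mu)_{\mu\in T}$ are linearly independent, and the first coordinate vector expands as $e_1=\sum_{\mu\in T}\gamma_\mu x_\mu$ with all $\gamma_\mu\ne0$. The fields indexed by $T$ vanish together at a unique \emph{vertex} $w(T)$, and no other field vanishes there. Define
\[
\sigma_\mu(T)\equiv\begin{cases}
\sgn\gamma_\mu,&\mu\in T,\\
\sgn h_\mu(w(T)),&\mu\notin T.
\end{cases}
\]
Note that the signs on $T$ depend only on $X$.

\begin{lem}\label{l:inj}
The map $T\mapsto\sigma(T)$ is an injection from bases to cells.
\end{lem}

\begin{proof}
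By linear independence, a small displacement from $w(T)$ gives the fields in $T$ any prescribed signs and preserves the other signs. So $\sigma(T)$ is a cell. On its closure we have $\ip{e_1}{w-w(T)}=\sum_{\mu\in T}\gamma_\mu h_\mu(w)\ge0$, with equality only at $w(T)$. The cell therefore determines $w(T)$, and hence $T$.
\end{proof}

For a tuple of bases $\bT=(T_1,\ldots,T_K)$, we write $w_k$ for the vertex of $T_k$ in unit $k$, and call $\sigma(\bT)\equiv\prod_k\sigma_k(T_k)\in\cY$ the \emph{output} of $\bT$. The number of tuples is $\Lambda\equiv\binom pm^K$. From $(p-m)^m/m!\le\binom pm\le(e\lambda)^m$, Stirling's formula and \eqref{e:regime},
\begin{equation}\label{e:surplus}
2^{-p}\Lambda\ge\exp\{N\ell^{-1/7}/5\}.
\end{equation}

\section{First moment of affine model}\label{s:first}

In this section we define the \emph{good} tuples, to which the second moment method will be applied, and show that they are plentiful. Set
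\[
R\equiv\ell^5,\qquad\theta\equiv\ell^{-4},\qquad
M\equiv\lceil\ell^{12}\rceil,\qquad\eta\equiv K^{-1/3},
\]
and let $s_0$ be the power of two in $[\ell^{1/3},2\ell^{1/3})$. We use without comment that every fixed power of $\ell$ is negligible compared with $m$, $\lambda$ and $1/\eta$.

Vertices will be confined to the shell
\[
\cW\equiv\{w\in\R^m:R/2\le\|w\|\le R\}.
\]
The radius is large enough that this costs little entropy, and small enough that the offsets $z_{k\mu}$ still affect many signs. For $w\in\cW$ and $w'\in\R^m$, decompose $w'-w=aw+w^\perp$ with $w^\perp\perp w$, and define
\begin{equation}\label{e:dist}
d(w,w')\equiv(a^2+\|w^\perp\|^2)^{1/2}.
\end{equation}
We call $w,w'$ \emph{nearly orthogonal} if $|\ip w{w'}|\le\theta\|w\|\|w'\|$.

\subsection{Density of vertices}

Consider the following conditions on $X$.
\begin{enumerate}
\item[(X1)] Every row $x_{k\mu}$ has norm at most $2\sqrt m$.
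\item[(X2)] For all $k\ne j$ and every intersection $\Omega\subseteq\R^{2m}$ of at most four open or closed half-spaces,
\[
\big|\operatorname{avg}_\mu\mathbf1\{(x_{k\mu},x_{j\mu})\in\Omega\}
-\P((x_{k1},x_{j1})\in\Omega)\big|\le\eta.
\]
\end{enumerate}
If $G,G'$ are centered jointly Gaussian variables with correlation at most $\theta$ in absolute value, then conditioning on $G$ gives
\begin{equation}\label{e:slabs}
\P(|G|\le t,|G'|\le t')\le(1+\theta^2)\,\P(|G|\le t)\,\P(|G'|\le t').
\end{equation}
If $w,w'$ are nearly orthogonal, this applies in either architecture to $\ip{x_{k1}}w$ and $\ip{x_{j1}}{w'}$. The function $\psi(t)\equiv e^{-t^2/4}$ is an average of indicators of symmetric intervals. So (X2) implies, for $w,w'\in\cW$ and $k\ne j$,
\begin{equation}\label{e:psi}
\operatorname{avg}_\mu\psi(\ip{x_{k\mu}}w)\le\frac CR,\qquad
\operatorname{avg}_\mu\psi(\ip{x_{k\mu}}w)\psi(\ip{x_{j\mu}}{w'})\le\frac C{R^2},
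\end{equation}
where the second bound requires $w,w'$ to be nearly orthogonal.

For a basis $T$ of one unit with $w(T)\in\cW$, let $V_b(T)$ count the bases $T'$ with $w(T')\in\cW$ and $d(w(T),w(T'))\le bR/\lambda$.

\begin{lem}\label{l:density}
There is an absolute constant $C_0\ge1$ such that, if $X$ satisfies \textup{(X1)} and \textup{(X2)}, then on the event $w(T)\in\cW$ we have
\[
\E[V_b(T)\,|\,X,(z_\mu)_{\mu\in T}]\le(C_0b)^m\quad\text{for all }b\ge1.
\]
\end{lem}

\begin{proof}
Write $w=w(T)$ and $\rho=bR/\lambda$. Fix $I=T\cap T'$, of size $m-t$ with $t\ge1$. Then $w(T')$ lies in the $t$-dimensional flat $F$ through $w$ on which the fields in $I$ vanish. Put $I'=T'\setminus T$. The map $w'\mapsto(-\ip{x_\mu}{w'})_{\mu\in I'}$ is an affine bijection from $F$ to $\R^{I'}$ which takes $w(T')$ to $(z_\mu)_{\mu\in I'}$. By Hadamard's inequality its Jacobian is at most $(2\sqrt m)^t$. So the density of $w(T')$ on $F$ is at most $(2\sqrt m)^t\prod_{\mu\in I'}\varphi(\ip{x_\mu}{w'})$. At a point $w'\in\cW$, by \eqref{e:psi}, the sum of these densities over $I'$ is at most
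\[
\frac1{t!}\Big(2\sqrt m\sum_\mu\varphi(\ip{x_\mu}{w'})\Big)^t
\le\Big(\frac{Cp\sqrt m}{Rt}\Big)^t.
\]

As a quadratic form in $w'-w$, the square of \eqref{e:dist} is the Euclidean form minus a form of rank one, and its least eigenvalue is at least $R^{-2}$. The same is true of its restriction to any subspace. Hence $\{w'\in F:d(w,w')\le\rho\}$ has volume at most $R(C\rho/\sqrt t)^t$. Since $p\rho/R=bm$, the contribution from $I$ is at most $R[Cb(m/t)^{3/2}]^t$. To finish, use $(m/t)^t\le e^m$ and $R\le2^m$, and sum over the $2^m$ choices of $I$, the choice $I=T$ contributing one.
\end{proof}

\subsection{Good tuples}

For a basis $T$ of one unit, write $v\equiv(w(T),1)$ and $\hat x_\mu\equiv(x_\mu,z_\mu)$, so that $h_\mu(w(T))=\ip{\hat x_\mu}v$. Define the \emph{bands}
\[
B_s\equiv\{\mu:|\ip{\hat x_\mu}v|\le sR/\lambda\}\supseteq T.
\]

\begin{dfn}\label{d:good}
A basis $T$ is \emph{admissible} for its unit if
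\begin{enumerate}
\item[(A1)] $w(T)\in\cW$;
\item[(A2)] for every $s\in\{1,2,4,\ldots\}$ we have $|B_s|\le11sm$, and
\[
\sum_{\mu\in B_s\setminus T}\ip{\hat x_\mu}\zeta^2\le32sm\|\zeta\|^2
\quad\text{for all }\zeta\perp v;
\]
\item[(A3)] $V_b(T)\le(eC_0b)^m$ for $b=1,\ldots,M$.
\end{enumerate}
A tuple $\bT$ is \emph{good} if each $T_k$ is admissible for unit $k$, and further
\begin{enumerate}
\item[(G1)] the vertices $w_1,\ldots,w_K$ are pairwise nearly orthogonal;
\item[(G2)] the bands $B_{k,s_0}$ of the $K$ units satisfy
\[
\Delta\equiv\sum_k|B_{k,s_0}|-\Big|\bigcup_kB_{k,s_0}\Big|\le N\ell^{-1/6}\log\ell.
\]
\end{enumerate}
\end{dfn}

With $X$ fixed, let $\Q$ be the joint law of the $z_k$ and of an independent uniformly random tuple $\bT$. \emph{Under $\Q$ the units are independent, in both architectures.} We say that $X$ is \emph{regular} if it satisfies (X1), (X2) and
\begin{enumerate}
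\item[(X3)] $\Q(T_k\text{ satisfies (A1) and (A2)})\ge2e^{-m/R^2}$ for all $k$;
\item[(X4)] $\Q(w_k,w_j\text{ lie in $\cW$ and are not nearly orthogonal})\le e^{-\theta^2m/32}$ for all $k\ne j$.
\end{enumerate}

\begin{lem}\label{l:regular}
$\P(X\text{ is regular})\ge e^{-N/R^2}$.
\end{lem}

\begin{proof}
\emph{Condition \textup{(X3)}.}
Fix a unit and a basis $T$, and average over both $X$ and $z$. The line through $v$ is uniformly distributed in $\R^{m+1}$. So $1/\|v\|$ has density $c_m(1-t^2)^{(m-2)/2}$ on $[0,1]$, where $c_m\ge1$. Condition (A1) holds whenever $1/\|v\|\in[1/R,1.1/R]$, and therefore has probability at least $e^{-0.8m/R^2}$.

Condition on $(\hat x_\mu)_{\mu\in T}$, and suppose (A1) holds. The other indices lie in $B_s$ independently, each with probability at most $2s/\lambda$. By Chernoff's bound, $|B_s\setminus T|\le10sm$ except with probability $e^{-sm}$. The projections of these rows onto $v^\perp$ are standard Gaussian vectors, independent of the bands. An $i\times m$ standard Gaussian matrix has operator norm above $\sqrt i+\sqrt m+t$ with probability at most $e^{-t^2/2}$ \cite[Thm.~II.13]{DS}. Taking $t=\sqrt{2sm}$ and summing over $s$, we find that (A2) fails with conditional probability at most $4e^{-m}$.

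The probability in (X3) thus has mean at least $4e^{-m/R^2}$. So (X3) holds for one matrix with probability at least $2e^{-m/R^2}$, and for all of them with probability at least $2e^{-N/R^2}$. Moreover, conditioning on (X3) multiplies the probability of an event involving at most two of the matrices by at most $e^{2m/R^2}$.

\smallskip\noindent\emph{Conditions \textup{(X1)} and \textup{(X2)}.}
For one matrix (X1) fails with probability at most $pe^{-m/2}$. Suppose a class of sets has at most $S$ traces on any $p$ points. The Vapnik--Chervonenkis inequality \cite[Thm.~12.5]{DGL} bounds the probability of a deviation larger than $\eta$ on some set of the class by $8Se^{-p\eta^2/32}$. For (X2) we have $S\le[ep/(2m+1)]^{4(2m+1)}\le(e\lambda)^{9m}$ and $p\eta^2\ge K^{1/3}m$. So (X2) fails for one pair with probability at most $e^{-m}$.

\smallskip\noindent\emph{Condition \textup{(X4)}.}
Again average over $X$. We have $|T_k\cap T_j|>m/2$ with probability at most $2^m\lambda^{-m/2}\le e^{-m}$. Otherwise, condition on $\bT$ and on all data with pattern index in $T_k$. This fixes $w_k$, while $v_j=(w_j,1)$ spans a uniformly random line in a subspace of dimension at least $m/2$. On the event in (X4), the unit vectors along $v_j$ and $(w_k,0)$ have inner product at least $\theta/2$ in absolute value. By the standard bound for spherical caps this has probability at most $2e^{-\theta^2m/16}$. By Markov's inequality, (X4) fails for one pair with probability at most $3e^{-\theta^2m/32}$.

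Since $\theta^2=\ell^2/R^2$, a union bound shows that (X1), (X2) and (X4) hold with probability at least $1/2$ conditionally on (X3).
\end{proof}

\begin{ppn}\label{p:first}
If $X$ is regular then $\Q(\bT\text{ is good})\ge\frac12e^{-N/R^2}$.
\end{ppn}

\begin{proof}
By Lem.~\ref{l:density} and Markov's inequality, $T_k$ satisfies (A1) but not (A3) with probability at most $Me^{-m}$. So $T_k$ is admissible with probability at least $e^{-m/R^2}$, and all $K$ bases are admissible with probability at least $e^{-N/R^2}$. Given that they are, (G1) fails with probability at most $K^2\exp\{2m/R^2-\theta^2m/32\}\le1/4$.

Let $\mathcal E$ be the event that all $w_k$ lie in $\cW$ and (G1) holds. It suffices to prove
\begin{equation}\label{e:mgf}
\E_\Q[e^\Delta;\mathcal E]\le\exp\{CN\ell^{-1/6}\},
\end{equation}
since then $\mathcal E$ occurs without (G2) with probability at most $\exp\{-N\ell^{-1/6}\}\le\frac14e^{-N/R^2}$.

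Let $U\equiv\bigcup_kT_k$ and $Y_\mu\equiv|\{k:\mu\in B_{k,s_0}\setminus T_k\}|$, so that
\[
\Delta=(N-|U|)+\sum_{\mu\in U}Y_\mu+\sum_{\mu\notin U}(Y_\mu-1)_+.
\]
Condition on $\bT$ and on the $z_{k\mu}$ with $\mu\in T_k$. This determines the $w_k$; suppose $\mathcal E$ holds. The $Y_\mu$ are now independent. Each is a sum of independent Bernoulli variables, with mean at most
\[
f_\mu\equiv\frac{Cs_0R}\lambda\sum_k\psi(\ip{x_{k\mu}}{w_k}).
\]
By \eqref{e:psi} and the Cauchy--Schwarz inequality,
\[
\sum_\mu f_\mu^2\le Cp\Big(\frac{s_0R}\lambda\Big)^2\Big(K+\frac{K^2}{R^2}\Big)
\le\frac{CNs_0^2}\alpha\le CN\ell^{-1/3},\qquad
\sum_{\mu\in U}f_\mu\le CN\ell^{-1/6}.
\]
We have $\E e^{Y_\mu}\le e^{2f_\mu}$ and $\E e^{(Y_\mu-1)_+}\le e^{Cf_\mu^2}$. The second bound follows from the first if $f_\mu\ge1$, and from $\P(Y_\mu=i)\le f_\mu^i/i!$ otherwise. So the conditional mean of $e^\Delta$ is at most $\exp\{N-|U|+CN\ell^{-1/6}\}$.

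Finally, reveal the $N$ elements of the bases one at a time. Each repeats an earlier one with conditional probability at most $N/(p-m)\le2/\alpha$. Hence $\E_\Q e^{N-|U|}\le e^{4N/\alpha}$, which proves \eqref{e:mgf}.
\end{proof}

\section{Second moment of affine model}\label{s:second}

In this section we bound the number of good tuples sharing their output with a given one. We fix a regular $X$; until the final step, probabilities are conditional on $X$. For tuples $\bT,\bT'$ with vertices $w_k,w_k'\in\cW$, define the \emph{profile} $(b_1,\ldots,b_K)$ and its mean by
\[
d_k\equiv d(w_k,w_k'),\qquad
b_k\equiv\min\{\lfloor\lambda d_k/R\rfloor,M\},\qquad
\bar b\equiv\frac1K\sum_kb_k.
\]
There are at most $(M+1)^K\le e^{N/\ell}$ profiles. Let $L\ge1$ be an absolute constant, to be fixed in Propn.~\ref{p:mid}. If $\bT$ is good, let $Z_{\rm id}(\bT)$, $Z_{\rm mid}(\bT)$ and $Z_{\rm ind}(\bT)$ count the good tuples $\bT'$ with $\sigma(\bT')=\sigma(\bT)$ and, respectively,
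\[
\bar b\le L,\qquad L<\bar b\le\ell^{10},\qquad\bar b>\ell^{10}.
\]
If $\bT$ is not good, set all three to zero.

\subsection{Collision estimate}

\begin{lem}\label{l:collision}
There are absolute constants $c_1>0$ and $C_1\ge1$ with the following property. Fix tuples $\bT,\bT'$, and let $\cF$ be generated by the $z_{k\mu}$ with $\mu\in T_k\cup T_k'$. Consider the $\cF$-measurable event that all $w_k,w_k'$ lie in $\cW$, that $\bT$ satisfies \textup{(G1)}, and that $\bar b\ge1$. On this event, for all $\theta^2\le u\le1/C_1$,
\[
\P(\sigma(\bT)=\sigma(\bT')\,|\,\cF)
\le\Big(\frac{1+\exp\{-c_1u\bar b/\alpha\}}2\Big)^{(1-C_1u)p}.
\]
\end{lem}

\begin{proof}
Consider the signs $\sigma_{k\mu}(T_k)\sigma_{k\mu}(T_k')$. Those with $\mu\in T_k\cup T_k'$ are $\cF$-measurable. The others are conditionally independent, and are negative with probabilities
\[
\omega_{k\mu}\equiv|\Phi(\ip{x_{k\mu}}{w_k})-\Phi(\ip{x_{k\mu}}{w_k'})|.
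\]
Consequently
\begin{equation}\label{e:product}
\P(\sigma(\bT)=\sigma(\bT')\,|\,\cF)\le\prod_\mu\frac{1+\rho_\mu}2,\qquad
\rho_\mu\equiv\prod_{k\,:\,\mu\notin T_k\cup T_k'}|1-2\omega_{k\mu}|.
\end{equation}
We shall show that $\rho_\mu\le\exp\{-c_1u\bar b/\alpha\}$ for all but $C_1up$ indices $\mu$.

\smallskip\noindent\emph{Contribution of one unit.}
Define
\[
S_k\equiv\{\mu:|\ip{x_{k\mu}}{w_k}|\le1\},\qquad
D_k\equiv\{\mu\in S_k\setminus(T_k\cup T_k'):|\ip{x_{k\mu}}{w_k'-w_k}|\ge ud_k\}.
\]
For $\mu\in D_k$ we have $\varphi(2)\min\{ud_k,1\}\le\omega_{k\mu}\le\Phi(1)$. Since $Rb_k/\lambda\le\min\{d_k,1\}$, this gives
\begin{equation}\label{e:rho}
\rho_\mu\le\exp\Big\{-\frac{cuR}\lambda\sum_kb_k\mathbf1\{\mu\in D_k\}\Big\}.
\end{equation}

Let $x$ be a standard Gaussian vector in $\R^m$, and put $\pi_k\equiv\P(|\ip x{w_k}|\le1)\ge c/R$. Write $w_k'-w_k=aw_k+w^\perp$ as in \eqref{e:dist}. Given $|\ip x{w_k}|\le1$, the variables $a\ip x{w_k}$ and $\ip x{w^\perp}$ are independent. When non-zero, they have densities at most $1/|a|$ and $1/\|w^\perp\|$ respectively. So if $d_k>0$, their sum has density at most $\sqrt2/d_k$. By (X2), and trivially if $d_k=0$,
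\begin{equation}\label{e:loss}
|S_k\setminus D_k|/p\le3u\pi_k+\eta+2/\lambda\le4u\pi_k.
\end{equation}

\smallskip\noindent\emph{Spreading over the patterns.}
Put $W_\mu\equiv\sum_kb_k\mathbf1\{\mu\in S_k\}$ and $W\equiv\sum_kb_k\pi_k\ge cK\bar b/R$. For $k\ne j$, it follows from (G1), (X2) and \eqref{e:slabs} that
\[
\operatorname{avg}_\mu(\mathbf1\{\mu\in S_k\}-\pi_k)(\mathbf1\{\mu\in S_j\}-\pi_j)
\le\theta^2\pi_k\pi_j+3\eta\le2\theta^2\pi_k\pi_j.
\]
Also $\sum_kb_k^2\le MK\bar b\le\theta^2W^2$, because $\bar b\ge1$. Hence $\operatorname{avg}_\mu(W_\mu-W)^2\le3\theta^2W^2$, and $W_\mu\ge W/2$ for all but $12\theta^2p\le12up$ indices. By \eqref{e:loss} and Markov's inequality, $\sum_kb_k\mathbf1\{\mu\in S_k\setminus D_k\}\le W/4$ for all but $16up$ indices.

For the remaining indices the sum in \eqref{e:rho} is at least $W/4$. Since $RW/\lambda\ge c\bar b/\alpha$, the lemma follows from \eqref{e:product}, with $C_1=28$.
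\end{proof}

\subsection{Intermediate regime}

\begin{ppn}\label{p:mid}
If the absolute constant $L$ is large enough, then $\E Z_{\rm mid}(\bT)\le1$ for every $\bT$.
\end{ppn}

\begin{proof}
Fix a profile with $L<\bar b\le\ell^{10}$. We first bound the expected number of tuples $\bT'$ such that all $w_k,w_k'$ lie in $\cW$ and have this profile. By independence of the $z_k$, the expectation factors over the units. Use Lem.~\ref{l:density} if $b_k<M$, and the trivial bound $(e\lambda)^m$ if $b_k=M$. By concavity of the logarithm, the expectation is at most
\[
\exp\{N[\log(C_0(\bar b+1))+(\bar b/M)\log(e\lambda)]\}
\le\exp\{N[C+\log\bar b]\}.
\]
Next apply Lem.~\ref{l:collision} with $u=1/(2C_1)$, together with $(1+e^{-t})/2\le e^{-\min\{t,1\}/4}$. If $\bT$ satisfies (G1), each such $\bT'$ has the same output as $\bT$ with conditional probability at most $\exp\{-cN\min\{\bar b,\alpha\}\}$. Summing over profiles,
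\[
\E Z_{\rm mid}(\bT)\le\sup_{L<b\le\ell^{10}}\exp\{N[C+\log b-c\min\{b,\alpha\}]\}.
\]
The exponent is negative for $L<b\le\alpha$ once $L$ is large. It is negative for $\alpha\le b\le\ell^{10}$ because $\alpha\ge\ell$.
\end{proof}

\subsection{Near-independence regime}

\begin{ppn}\label{p:ind}
For every $\bT$ we have $\E Z_{\rm ind}(\bT)\le2^{-p}\Lambda\exp\{Cp\ell^{-8}\}$.
\end{ppn}

\begin{proof}
Take $u=\theta^2=\ell^{-8}$ in Lem.~\ref{l:collision}. If $\bar b>\ell^{10}$ then $u\bar b/\alpha\ge\ell/2$, so the collision probability is at most $2^{-p}\exp\{C_1p\ell^{-8}+pe^{-c_1\ell/2}\}$. Now sum over the $\Lambda$ tuples $\bT'$.
\end{proof}

\subsection{\emph{A priori} rigidity estimate}

The bound for near-identical tuples is deterministic.

\begin{ppn}\label{p:rigid}
For every $\bT$ we have $Z_{\rm id}(\bT)\le\exp\{CN\ell^{-1/6}\log\ell\}$.
\end{ppn}

\begin{proof}
Let $\bT$ be good, and let $\bT'$ contribute to $Z_{\rm id}(\bT)$. Let $F_k$ be the set of indices at which $\sigma_k(T_k)$ and $\sigma_k(T_k')$ differ. By Lem.~\ref{l:inj} the sets $F_k$ determine $\bT'$, so it suffices to count them. Fix the profile, at the cost of a factor $e^{N/\ell}$. Put $t\equiv\sqrt{s_0}$, which is of order $\ell^{1/6}$. Call unit $k$ \emph{close} if $b_k<t$, and \emph{distant} otherwise.

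\smallskip\noindent\emph{Distant units.}
For these we specify $T_k'$ outright. At most $LK/M$ units have $b_k=M$, and each has at most $(e\lambda)^m$ choices. If $t\le b_k<M$, then by (A3) the number of choices is at most
\[
(eC_0(b_k+1))^m\le\exp\{Cmb_kt^{-1}\log t\}.
\]
Since $\sum_kb_k\le LK$, the distant units contribute a factor of at most $\exp\{CNt^{-1}\log t\}$.

\smallskip\noindent\emph{Close units, outside the band.}
Fix a close unit and drop the index $k$. Then $d\le(b+1)R/\lambda\le1/2$. Put $v'=(w',1)$. In the notation of \eqref{e:dist} we have $v'=(1+a)v+(w^\perp,-a)$. Projecting the last term onto $v$ and $v^\perp$ gives
\[
v'=\kappa v+\zeta,\qquad
\kappa=1+a(1-\|v\|^{-2})\ge\tfrac12,\qquad\zeta\perp v,\quad\|\zeta\|\le d.
\]
If $\mu\in F\setminus T$, then $\ip{\hat x_\mu}v\ip{\hat x_\mu}{v'}\le0$, so $|\ip{\hat x_\mu}\zeta|\ge|\ip{\hat x_\mu}v|/2$. In particular $|\ip{\hat x_\mu}\zeta|\ge sR/(2\lambda)$ for $\mu\in F\setminus B_s$. For each power of two $s\ge s_0$, condition (A2) at level $2s$ therefore gives
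\[
|F\cap(B_{2s}\setminus B_s)|\le i_s\equiv256m(b+1)^2/s,\qquad|B_{2s}|\le22sm.
\]
The number of subsets of $B_{2s}$ of size at most $i_s$ is at most
\[
s^{2i_s}(1+s^{-2})^{22sm}\le\exp\{Cm(b+1)^2s^{-1}\log s\}.
\]
Multiplying over $s$, there are at most $\exp\{Cm(b+1)^2s_0^{-1}\log s_0\}$ choices for $F\setminus B_{s_0}$. The sum of $(b_k+1)^2$ over the close units is at most $2t(L+1)K$. Since $s_0=t^2$, these choices also contribute a factor of at most $\exp\{CNt^{-1}\log t\}$.

\smallskip\noindent\emph{Close units, inside the band.}
It remains to choose $F_k\cap B_{k,s_0}$ for the close units. The two outputs agree, so every index $\mu$ lies in an even number of the sets $F_k$. If $\mu$ lies in the bands of $i\ge1$ close units, this leaves at most $2^{i-1}$ choices at $\mu$. The total number of choices is at most $2^\Delta$, and (G2) completes the proof.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:affine}]
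Let $Z$ be the number of good tuples with output $y$. Since $y$ is uniform and independent of the model, Propn.~\ref{p:first} gives
\[
\E Z=2^{-p}\Lambda\,\Q(\bT\text{ is good})\ge\tfrac12\,2^{-p}\Lambda\,e^{-N/R^2}.
\]
By \eqref{e:surplus}, the bounds of Propns.~\ref{p:mid} and~\ref{p:rigid} are both smaller than $2^{-p}\Lambda$. Combining with Propn.~\ref{p:ind},
\[
\E[Z^2]=2^{-p}\sum_{\bT}\E[Z_{\rm id}(\bT)+Z_{\rm mid}(\bT)+Z_{\rm ind}(\bT)]
\le3(2^{-p}\Lambda)^2\exp\{Cp\ell^{-8}\}.
\]
As $N/R^2\le p\ell^{-8}$, we obtain $\P(Z>0)\ge(\E Z)^2/\E[Z^2]\ge\exp\{-Cp\ell^{-8}\}$ for every regular $X$. The event $Z>0$ implies $y\in\cY$. Averaging over $X$ and applying Lem.~\ref{l:regular} proves the theorem.
\end{proof}

\section{Correction of errors}\label{s:correct}

In this section we prove Propn.~\ref{p:correct}. Part (a) is a homogeneous form of Baum's construction with pairs of parallel hyperplanes~\cite{Baum}. That construction needs two units with the same inputs, so for the tree machine we use Fourier analysis instead. Part (c) is the usual covering by random translates, as in~\cite{Lautemann}, applied twice.

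\begin{proof}[Proof of Propn.~\ref{p:correct}]
(a) Write $\xi_\mu$ for the patterns. Almost surely any $n$ or fewer of them are linearly independent. Given $I\subseteq[p]$ with $|I|\le n-1$, we can therefore find $J$ with $\ip J{\xi_\mu}=0$ precisely for $\mu\in I$, and $J'$ with $\ip{J'}{\xi_\mu}=1$ for all $\mu\in I$. For small $t>0$, the product $\ip{J+tJ'}{\xi_\mu}\ip{J-tJ'}{\xi_\mu}$ is negative on $I$ and positive elsewhere. Partition the negative entries of the labelling into $j$ such sets, possibly empty, and use one pair of units for each.

\smallskip\noindent
(b) With the patterns fixed, multiply a uniform element of $\cA$ by the output of the machine whose $2j$ weight vectors are independent and uniform on the unit sphere. Let $f$ be the density of the result with respect to the uniform measure on $\{\pm1\}^p$. It is supported on $\cA\cdot\cB$, and its Fourier coefficients factor as
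\[
\hat f(S)=g(S)\prod_{k=1}^{2j}\nu_k(S),\qquad S\subseteq[p].
\]
Here $g(S)$ is the mean of $\prod_{\mu\in S}y_\mu$ over $y\in\cA$, and $\nu_k(S)$ is the mean of $\prod_{\mu\in S}\sgn\ip J{\xi_{k\mu}}$ over $J$. We have $|g|\le1$, and $\sum_Sg(S)^2=2^p/|\cA|\le2^{nj/5}$ by Parseval's identity.

Now average over the patterns. The $\nu_k$ are independent, and for $|S|=s$ and independent uniform unit vectors $J,J'$,
\[
\E[\nu_k(S)^2]=\E\Big[\Big(\frac2\pi\arcsin\ip J{J'}\Big)^s\Big].
\]
This vanishes for odd $s$. For even $s$ it is decreasing in $s$, and is at most $\E[\ip J{J'}^s]\le(s/n)^{s/2}$. In particular it is at most $2^{-n/5}$ for $s>n/4$. Therefore
\[
\E\|f-1\|_2^2\le\sum_{1\le s\le n/4}\Big[\frac{ep}n\Big(\frac sn\Big)^{j-1}\Big]^s+2^{-nj/5}
\le\sum_{1\le s\le n/4}\Big(\frac s{10n}\Big)^s+2^{-nj/5}\le\frac1{4n},
\]
where the second step uses $p\le4^jn/500$. By Markov's inequality, $\|f\|_2^2\le2$ with probability at least $1-1/(4n)$. By the Cauchy--Schwarz inequality the support of $f$ then has at least $2^{p-1}$ points.

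\smallskip\noindent
(c) A fixed labelling lies outside $\cA\cdot\cB$ with probability at most $2^{-r}$. So, except with probability $2^{-r/2}$, the complement of $\cA\cdot\cB$ has density at most $2^{-r/2}$. Given this, the expected number of labellings outside $\cA\cdot\cB\cdot\cB'$ is at most $2^{p-r^2/2}\le2^{-p}$.
\end{proof}

\end{document}
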